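\documentclass[a4paper,10pt,reqno]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Moment dualities as scaling limits of $q$-dual particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansen and Kurt showed that exchangeable particle systems on $N$ sites which are dual with respect to $q^{|A\cap B|}$ rescale to a moment duality, provided that one system is sparse and the limits exist. We replace this result by an error bound, of optimal order $1/N$, for arbitrary $q$-dual dynamics, and we give a necessary and sufficient condition for convergence to a Feller process. For $q\in[-1,0]$ we prove the converse: every moment duality between a process on $[q,1]$ and a non-explosive chain is such a limit. For $q=0$ and $q=-1$ we also determine which limits come from graphical representations. Among diffusions, these are exactly the ones with Wright--Fisher noise. A converse for Laplace dualities is included.
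\end{abstract}

\section{Introduction and main results}

Many dualities between population models are limits of dualities between finite particle systems. Alkemper and Hutzenthaler \cite{AH} and Swart \cite{Sw} derived several of them in this way. Jansen and Kurt \cite[Theorem 1.5]{JK} proved a general statement for the $q$-dualities of Sudbury and Lloyd \cite{SL}. They assume that both systems are exchangeable at all times, that one of them has $o(N)$ particles, and that the limits exist. The resulting pairs are called \emph{$q$-moment dual} in \cite[Definition 4.10]{JK2}.

In this paper we determine when such limits exist and what they are. Theorem \ref{thm:bound} is a quantitative form of the theorem of Jansen and Kurt, without any symmetry of the dynamics and, in most cases, without sparsity. Theorem \ref{thm:conv} characterizes convergence at the level of processes. Theorem \ref{thm:converse} shows that for $q\le0$ \emph{all} moment dualities on $[q,1]$ with a non-explosive dual chain occur, and Theorem \ref{thm:graph} identifies those which come from graphical representations.

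Some related results are known. For $q=0$ and exchangeable dynamics, the identity in Theorem \ref{thm:bound}(a) is the sampling duality of population genetics, see M\"ohle \cite{Mo}. For processes which are already exact moment duals, Blath et al.\ \cite{BBGW} transfer finite-dimensional convergence from the chain to its dual. Gonz\'alez Casanova, Offenstadt and Siri-J\'egousse \cite{GOS} construct moment dualities on $[0,1]$ from random ancestor maps on an infinite population. They transfer convergence in path space, assuming that the limiting chain has a Feller dual. Our proof of Theorem \ref{thm:conv} uses the same semigroup method, but it applies to finite, non-exchangeable systems and produces the Feller dual. For voter models on general graphs, convergence to the Wright--Fisher diffusion was studied by Chen, Choi and Cox \cite{CCC}. We are not aware of earlier versions of Theorems \ref{thm:converse} and \ref{thm:graph}.

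Let $N\ge2$ and $E_N=\{0,1\}^N$. We identify $x\in E_N$ with a subset of $[N]=\{1,\dots,N\}$ and write $|x|$ for its size. Let $q\in[-1,1)$, with the convention $0^0=1$. Two continuous-time Markov chains $(X_t)$, $(Y_t)$ on $E_N$ are \emph{$q$-dual} if
\begin{equation}\label{eq:qdual}
\E_x\big[q^{|X_t\cap y|}\big]=\E_y\big[q^{|x\cap Y_t|}\big]\qquad\text{for all }x,y\in E_N,\ t\ge0.
\end{equation}
Any rescaling of time is included in the processes. By a \emph{chain on $\N_0$} we mean a continuous-time Markov chain with finite jump rates which does not explode. A Markov process $(Z_t)$ on $[q,1]$ is \emph{moment dual} to a chain $(M_t)$ on $\N_0$ if $\E_z[Z_t^n]=\E_n[z^{M_t}]$ for all $z,n,t$. The symbol $\Rightarrow$ denotes weak convergence in the Skorokhod space.

Put
$$\theta=1-q,\qquad \varphi(u)=1-\theta u,\qquad K(k,n)=\E\big[q^{|x\cap y|}\big],$$
where $x$ is a fixed set of size $k$ and $y$ is a uniformly chosen set of size $n$. Then $|x\cap y|$ is hypergeometric, and $K$ is symmetric. Let $\E^n$ denote the expectation when $Y_0$ is a uniformly chosen set of size $n$. Averaging \eqref{eq:qdual} over $y$ gives
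\begin{equation}\label{eq:avg}
\E_x\big[K(|X_t|,n)\big]=\E^n\big[q^{|x\cap Y_t|}\big].
\end{equation}
No property of the law of $X_t$ is used here. If $x$ has independent Bernoulli$(u)$ coordinates, then $\E[q^{|x\cap y|}]=\varphi(u)^{|y|}$ for every fixed $y$. In particular,
\begin{equation}\label{eq:bin}
\sum_{l=0}^N\binom Nl u^l(1-u)^{N-l}K(l,n)=\varphi(u)^n .
\end{equation}

We first compare $K(k,n)$ with $\varphi(k/N)^n$. We use the fact that a hypergeometric variable with sample size $n$ is distributed as a sum of $n$ independent Bernoulli variables \cite{VM}. Ehm \cite{Eh} used this representation to bound the total variation distance to the binomial law. We need a bound which remains small when $n$ is of order $N$.

\begin{lemma}\label{lem:hyp}
Let $\varepsilon(k,n)=|K(k,n)-\varphi(k/N)^n|$ and $\eta\in(0,1)$. With the convention $1/0=\infty$,
$$\varepsilon(k,n)\le\frac{2\theta n}{N},\qquad \varepsilon(k,n)\le\frac{3}{(1+q)^2k},\qquad
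\varepsilon(k,n)\le\frac{1}{\eta^2k(1-k/N)}\ \text{ if }n\le(1-\eta)N.$$
\end{lemma}

\begin{proof}
Put $u=k/N$ and $\rho=\frac{n-1}{N-1}\le\frac nN$. We may assume $n\ge2$ and $0<u<1$, since otherwise $\varepsilon=0$. Let $u+d_1,\dots,u+d_n\in[0,1]$ be the parameters of the Bernoulli variables. The hypergeometric mean is $nu$ and the variance is $nu(1-u)(1-\rho)$, so
$$\sum_i d_i=0,\qquad\sum_i d_i^2=nu(1-u)\rho .$$
For $s\in[0,1]$ let $c_i=\varphi(u+sd_i)$ and $F(s)=\prod_ic_i$. Then $F(0)=\varphi(u)^n$ and $F(1)=K(k,n)$. Since $\sum d_i=0$, we have $\sum_i d_iv_i=\frac1n\sum_{i<j}(d_i-d_j)(v_i-v_j)$ for every vector $v$. Hence
$$F'(s)=-\theta\sum_id_i\prod_{l\ne i}c_l=-\frac{\theta^2s}{n}\sum_{i<j}(d_i-d_j)^2\prod_{l\ne i,j}c_l .$$
Set $\sigma=1+q+\theta(1-u)(1-\rho)$ and $w=\theta nu\sigma/2$. Then
$$\sum_l(1-c_l^2)=n\theta u(2-\theta u)-\theta^2s^2\sum_ld_l^2\ge2w .$$
The inequality $|c|\le e^{(c^2-1)/2}$ now gives $\prod_{l\ne i,j}|c_l|\le e^{1-w}$. As $\sum_{i<j}(d_i-d_j)^2=n\sum d_i^2$, integration yields
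$$\varepsilon(k,n)\le\tfrac12\theta^2nu(1-u)\rho\,e^{1-w}.$$
Suppose $\sigma>0$. Using first $we^{-w}\le1/e$, and then $\rho\le n/N$ together with $w^2e^{-w}\le4/e^2$, we obtain the two bounds
\begin{equation}\label{eq:two}
\varepsilon(k,n)\le\frac{\theta(1-u)\rho}{\sigma},\qquad\varepsilon(k,n)\le\frac{3(1-u)}{k\sigma^2}.
\end{equation}
If $\theta\rho\le1$, then $\sigma\ge(1-u)(2-\theta\rho)\ge1-u$, and so $\varepsilon\le\theta\rho$. If $\theta\rho>1$, then $\varepsilon\le2<2\theta\rho$. This proves the first claim. The other two follow from the second bound in \eqref{eq:two}, because $\sigma\ge1+q$ and $\sigma\ge2(1-u)(1-n/N)$.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $(X_t)$, $(Y_t)$ be any $q$-dual processes on $E_N$, let $t\ge0$, and let $Y_0$ be a uniformly chosen set of size $n$.
\begin{itemize}
\item[(a)] If $X_0$ is a uniformly chosen set of size $k$, then $\E[K(|X_t|,n)]=\E[K(k,|Y_t|)]$. Moreover, the difference
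$$D_t=\Big|\E\big[\varphi(|X_t|/N)^n\big]-\E\big[\varphi(k/N)^{|Y_t|}\big]\Big|$$
satisfies, for every $\eta\in(0,1)$,
$$D_t\le\frac{2\theta n}N+\min\Big\{\frac{2\theta\,\E[|Y_t|]}{N},\ \frac3{(1+q)^2k},\ \frac1{\eta^2k(1-k/N)}+2\,\P\big(|Y_t|>(1-\eta)N\big)\Big\}.$$
\item[(b)] If $X_0$ has independent Bernoulli$(u)$ coordinates, then
$$\Big|\E\big[\varphi(|X_t|/N)^n\big]-\E\big[\varphi(u)^{|Y_t|}\big]\Big|\le\frac{2\theta n}N .$$
\end{itemize}
\end{theorem}

All parameters may depend on $N$. The first term in the minimum gives Theorem 1.5 of \cite{JK} without exchangeability at positive times, and shows that each of the two limits there exists as soon as the other does. The remaining terms, and part (b), allow a dual with order $N$ particles. For instance, if $n$ is bounded and both $1+q$ and $k/N$ are bounded away from $0$, then $D_t=O(1/N)$ uniformly in $t$ and in the dynamics. If $\theta=O(1/N)$, then $D_t=O(1/N)$ and $\varphi(k/N)^n=e^{-\theta kn/N}+O(1/N)$ for all $k,n$. This is the Laplace duality of \cite[Proposition 1.6]{JK}, with a rate.

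\begin{proof}
Average \eqref{eq:avg} over the law of $X_0$. The right-hand side becomes $\E[K(k,|Y_t|)]$ in case (a) and $\E[\varphi(u)^{|Y_t|}]$ in case (b). The left-hand side differs from $\E[\varphi(|X_t|/N)^n]$ by at most $2\theta n/N$, by Lemma \ref{lem:hyp}. This proves (b). In case (a) it gives $D_t\le2\theta n/N+\E[\varepsilon(k,|Y_t|)]$, and we apply the three bounds of the lemma together with $\varepsilon\le2$.
\end{proof}

\begin{remark}
The order $1/N$ cannot be improved, and (a) needs some condition on $k$ or $|Y_t|$. Let $q\in\{0,-1\}$ and let $j\le N$ be odd. At rate one, draw a uniform set $S$ of size $j$. Send $x$ to $[N]$ if $q^{|x\cap S|}=q$, and to $\emptyset$ otherwise. Send $y$ to $S$ if $q^{|y|}=q$, and to $\emptyset$ otherwise. These processes are $q$-dual, and for $n=1$ the identity in (a) gives $D_t=(1-e^{-t})\varepsilon(k,j)$. For $q=0$, $j=3$ and $k=N/2$ we have $\varepsilon=\frac{3}{8(N-1)}$. For $q=0$, $j=N$ and $k=1$ we have $\varepsilon\to1/e$. For $q=-1$, $j=N$ and $k=(N-1)/2$ we have $\varepsilon\to1$.
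\end{remark}

We turn to the existence of the limit. Let $(X^N_t)$, $(Y^N_t)$ be $q_N$-dual, where $q_N\to q\in[-1,1)$. We write $K_N$, $\varphi_N$ for the functions belonging to $q_N$, and keep $\varphi$ for the one belonging to $q$. Put $I=[q,1]$, $z(x)=\varphi(|x|/N)$ and $Z^N_t=z(X^N_t)$. In general $Z^N$ is not a Markov process. Define
$$\Delta_N(n,t)=\max_{x\in E_N}\Big|\E^n\big[q_N^{|x\cap Y^N_t|}\big]-\E^n\big[K_N(|x|,|Y^N_t|)\big]\Big| .$$
This vanishes if $Y^N_t$ is exchangeable. In general it is at most twice the total variation distance between the law of $Y^N_t$ and its symmetrization.

\begin{theorem}\label{thm:conv}
The following are equivalent.
\begin{itemize}
\item[(A)] For all $n\in\N_0$ and $t\ge0$, we have $\Delta_N(n,t)\to0$, and the law of $|Y_t^N|$ under $\P^n$ converges to a probability measure $p_t(n,\cdot)$ on $\N_0$. Moreover, $p_t(n,n)\to1$ as $t\downarrow0$ for $n=1,2$.
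\item[(B)] There is a Feller process $Z$ on $I$ with the following property. Whenever $X^N_0=x_N$ and $z(x_N)\to z$, we have $Z^N\Rightarrow Z$, with $Z_0=z$.
\end{itemize}
In this case $(p_t)$ is a Markov transition function, and $\E_z[Z_t^n]=\sum_mp_t(n,m)z^m$.
\end{theorem}

The condition on $\Delta_N$ cannot be omitted. If all sites copy site $1$ at rate one, then $|Y^N|$ converges, but the fate of $Z^N$ depends on the initial state of site $1$.

We use the following result \cite[Theorem 4.2.11]{EK}. Let $Z$ be a Feller process with semigroup $(T_t)$ on a compact metric space $I$, let $X^N$ be Markov chains on finite sets, and let $z=z_N$ map these sets to $I$. If
\begin{equation}\label{eq:EK}
\max_x\big|\E_x[f(z(X^N_t))]-T_tf(z(x))\big|\to0\qquad\text{for all }f\in C(I),\ t\ge0,
\end{equation}
and $z(X_0^N)$ converges in law to $Z_0$, then $z(X^N)\Rightarrow Z$.

\begin{proof}
Let $h_n(z)=z^n$. By Lemma \ref{lem:hyp}, for every fixed $m$,
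\begin{equation}\label{eq:K}
\max_k|K_N(k,m)-\varphi(k/N)^m|\le4m/N+m|q_N-q|\to0 .
\end{equation}
If $|Y^N_t|$ converges in law under $\P^n$ to a probability measure with generating function $G_{t,n}$, then \eqref{eq:K} and $|K_N|\le1$ imply
\begin{equation}\label{eq:G}
\max_x\big|\E^n[K_N(|x|,|Y^N_t|)]-G_{t,n}(z(x))\big|\to0 .
\end{equation}

Assume (A), and define $T_t$ on polynomials by $T_th_n=G_{t,n}\in C(I)$. By \eqref{eq:avg}, \eqref{eq:K}, \eqref{eq:G} and $\Delta_N\to0$, the convergence \eqref{eq:EK} holds for polynomials. Every point of $I$ is a limit of points $z(x_N)$. Therefore $T_t$ is a positive contraction with $T_t1=1$. It extends to $C(I)$, and so does \eqref{eq:EK}. The Markov property of $X^N$ and \eqref{eq:EK} give, uniformly in $x$,
$$\E_x[f(Z^N_{s+t})]=\E_x[T_tf(Z_s^N)]+o(1)=T_sT_tf(z(x))+o(1).$$
Hence $T_{s+t}=T_sT_t$. For $n=1,2$ we have $\|T_th_n-h_n\|\le2(1-p_t(n,n))\to0$ as $t\downarrow0$. By Korovkin's theorem, $(T_t)$ is strongly continuous. It is thus a Feller semigroup, and (B) follows from the result quoted above. Comparing the coefficients of the power series in $T_{s+t}h_n=T_sT_th_n$ gives the Chapman--Kolmogorov equations for $(p_t)$.

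Assume (B), and let $(T_t)$ be the semigroup of $Z$. A Feller process has no fixed times of discontinuity, so $Z^N_t$ converges in law along every admissible sequence $(x_N)$. Since $I$ is compact and $T_tf$ is continuous, \eqref{eq:EK} follows. With \eqref{eq:avg} and \eqref{eq:K} we get
\begin{equation}\label{eq:B}
\max_x\big|\E^n[q_N^{|x\cap Y^N_t|}]-T_th_n(z(x))\big|\to0 .
\end{equation}
Fix $z\in(q,1]$. For large $N$ choose $u_N\in[0,1]$ with $\varphi_N(u_N)=z$, and average \eqref{eq:B} over $x$ with independent Bernoulli$(u_N)$ coordinates. The law of large numbers gives $\E^n[z^{|Y^N_t|}]\to T_th_n(z)$. The limit is continuous at $z=1$. By the continuity theorem for generating functions, $|Y^N_t|$ converges in law to a probability measure $p_t(n,\cdot)$, and $G_{t,n}=T_th_n$ on $I$. Now \eqref{eq:G} and \eqref{eq:B} give $\Delta_N\to0$. Finally, $T_th_n\to h_n$ as $t\downarrow0$, so the continuity theorem also gives $p_t(n,n)\to1$.
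\end{proof}

For the converse we need two elementary lemmas. We call a particle system \emph{symmetric} if its rates are invariant under permutations of the sites. If $Y^N$ is symmetric, then $|Y^N|$ is a Markov chain and $\Delta_N=0$.

\begin{lemma}\label{lem:couple}
Let $M$ be a chain on $\N_0$ with jump rates $R$, and let $M^N$ be chains on $\{0,\dots,N\}$ with jump rates $R_N$. If $r_N(n):=\sum_{m\ne n}|R_N(n,m)-R(n,m)|\to0$ for every $n$, then $M^N\Rightarrow M$ from every fixed initial state.
\end{lemma}

\begin{proof}
While the chains agree, let them jump together at the rates $\min(R_N,R)$. They separate before time $t$ with probability at most $t\max_{n\le L}r_N(n)+\P(\max_{s\le t}M_s>L)$. Let $N\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\delta>0$, and let $P,Q$ be stochastic matrices on $\{0,\dots,N\}$ such that
\begin{equation}\label{eq:PQ}
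\sum_lP(k,l)K(l,n)=\sum_mQ(n,m)K(k,m)\qquad\text{for all }k,n .
\end{equation}
At rate $1/\delta$, let $X$ jump to a uniformly chosen set whose size is drawn from $P(|X|,\cdot)$. Define $Y$ in the same way from $Q$. Then $X$ and $Y$ are symmetric and $q$-dual.
\end{lemma}

\begin{proof}
Let $\hat P,\hat Q$ be the jump matrices on $E_N$, and let $H(x,y)=q^{|x\cap y|}$. The $(x,y)$ entries of $\hat PH$ and $H\hat Q^T$ are the two sides of \eqref{eq:PQ} at $(|x|,|y|)$. Thus $\hat PH=H\hat Q^T$, which implies $e^{t(\hat P-1)/\delta}H=He^{t(\hat Q^T-1)/\delta}$. This is \eqref{eq:qdual}.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $q\in[-1,0]$, and let $Z$ be a Markov process on $[q,1]$ which is moment dual to a chain $M$ on $\N_0$. Then $Z$ is a Feller process, and there are symmetric $q$-dual systems $X^N,Y^N$ on $E_N$ such that
$$1+(q-1)\frac{|X^N|}{N}\Rightarrow Z\qquad\text{and}\qquad|Y^N|\Rightarrow M$$
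whenever the corresponding initial values converge.
\end{theorem}

Thus, for $q\le0$, a moment duality on $[q,1]$ with a chain on $\N_0$ is always a $q$-moment duality. No assumption is made on the generator of $Z$. The systems are exactly $q$-dual for each $N$, but their moves are not local.

\begin{proof}
For $z=\varphi(u)\in I$, let $\alpha_N(z,\cdot)$ be the binomial law with parameters $N$ and $u$. By \eqref{eq:bin},
\begin{equation}\label{eq:alpha}
\sum_l\alpha_N(z,l)K(l,n)=z^n\qquad(z\in I,\ n\le N).
\end{equation}
We need a kernel which does the same in the other variable. For $n\in\N_0$, throw $n$ balls independently and uniformly onto the $N$ sites. Then, independently for each site, declare a site with $r$ balls occupied with probability $(1-q^r)/(1-q)$. This is a probability, because $q\le0$ implies $q^r\in[q,1]$. For $q=0$ the procedure is the usual Wright--Fisher choice of parents. Let $y$ be the set of occupied sites, and let $\beta_N(n,\cdot)$ be the law of $|y|$.

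Given the numbers $r_i$ of balls, we have $\E[q^{y_i}\mid r]=q^{r_i}$. So for a fixed $x$ of size $k$,
$$\E\big[q^{|x\cap y|}\big]=\E\big[q^{\sum_{i\in x}r_i}\big]=\varphi(k/N)^n .$$
Since $y$ is exchangeable, this says that
\begin{equation}\label{eq:beta}
\sum_m\beta_N(n,m)K(k,m)=\varphi(k/N)^n\qquad(k\le N,\ n\in\N_0).
\end{equation}
A site with exactly one ball is occupied, and an empty site is not. Hence $\beta_N(n,n)\to1$ for every $n$.

For $\delta>0$ define
$$P(k,l)=\E_{\varphi(k/N)}[\alpha_N(Z_\delta,l)],\qquad Q(n,m)=\E_n[\beta_N(M_\delta,m)] .$$
By \eqref{eq:alpha}, the moment duality and \eqref{eq:beta},
$$\sum_lP(k,l)K(l,n)=\E_{\varphi(k/N)}[Z_\delta^n]=\E_n\big[\varphi(k/N)^{M_\delta}\big]=\sum_mQ(n,m)K(k,m).$$
Lemma \ref{lem:lift} provides symmetric $q$-dual systems $X^{N,\delta},Y^{N,\delta}$.

Fix $\delta$. As $N\to\infty$, the law $Q(n,\cdot)$ converges in total variation to $\P_n(M_\delta\in\cdot)$. By Lemma \ref{lem:couple}, $|Y^{N,\delta}|\Rightarrow M\circ\tau_\delta$, where $\tau_\delta(t)=\delta\Pi_{t/\delta}$ and $\Pi$ is an independent Poisson process of rate one. The process $\tau_\delta$ increases in steps of size $\delta$, and it converges in probability to the identity, locally uniformly, as $\delta\downarrow0$. Since $M$ has finitely many jumps in bounded intervals, $M\circ\tau_\delta\Rightarrow M$.

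Weak convergence is metrizable, and there are countably many initial states. So there is a sequence $\delta_N$ such that $|Y^{N,\delta_N}|\Rightarrow M$ from every initial state. The systems $X^{N,\delta_N},Y^{N,\delta_N}$ then satisfy condition (A) of Theorem \ref{thm:conv}. The Feller process in (B) has the same moments as $Z$ from every starting point, and hence the same transition function.
\end{proof}

In Section \ref{sec:graph} we ask which of these dualities can be obtained from a graphical representation, and we give examples. Section \ref{sec:other} deals with positive $q$ and with Laplace dualities.

\section{Coalescing and annihilating duality}\label{sec:graph}

\subsection{Limits of dual mechanisms}

In this section $q\in\{0,-1\}$, so every power of $q$ equals $1$ or $q$. Maps $f,g:E_N\to E_N$ are \emph{dual mechanisms} if $q^{|f(x)\cap y|}=q^{|x\cap g(y)|}$ for all $x,y$. This is the notion of \cite{AH,JK}, except that a mechanism may involve any number of sites. Two systems have a \emph{graphical representation} if there are pairs $(f,g)$ of dual mechanisms, each with its own rate, such that $X$ evolves by applying the maps $f$ at these rates and $Y$ by applying the maps $g$. Then $Y_t=g_t(Y_0)$, where $(f_t,g_t)$ is a random pair of dual mechanisms independent of $Y_0$, and the systems are $q$-dual.

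An \emph{array} on $[n]$ is a finite multiset $\xi$ of non-empty subsets of $[n]$, called blocks. We think of a block as the set of children of one parent. These objects are the feature allocations of Broderick, Pitman and Jordan \cite{BPJ}. To restrict $\xi$ to a subset, intersect each block with that subset and discard the empty sets. The array $\{\{1\},\dots,\{n\}\}$ is called \emph{trivial}. Let $\#\xi$ be the number of blocks, and let $\|\xi\|$ be the number of blocks $B$ with $q^{|B|}=q$. Thus $\|\xi\|$ counts all blocks if $q=0$, and the blocks of odd size if $q=-1$.

A \emph{consistent family} is a sequence of finite, permutation invariant measures $\nu_n$ on the non-trivial arrays on $[n]$, $n\ge1$, such that
$$\nu_n(\{\zeta\})=\nu_{n+1}(\xi:\xi|_{[n]}=\zeta)\qquad\text{for every non-trivial array $\zeta$ on $[n]$.}$$
When every individual has exactly one parent, this is the familiar consistency of the rates of exchangeable coalescents, which arise as the limits of Cannings models \cite{MS}.

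\begin{theorem}\label{thm:graph}
Let $M$ be a chain on $\N_0$ with jump rates $R$. The following are equivalent.
\begin{itemize}
\item[(i)] There are systems $X^N,Y^N$ with a graphical representation such that, for all $n$ and $t$, the law of $|Y^N_t|$ under $\P^n$ converges to that of $M_t$ under $\P_n$.
\item[(ii)] The state $0$ is absorbing, and there is a consistent family with $R(n,m)=\nu_n(\|\xi\|=m)$ for all $n\ge1$ and $m\ne n$.
\end{itemize}
In this case the systems can be chosen symmetric, with $|Y^N|\Rightarrow M$, and then $Z^N$ converges to a Feller process which is moment dual to $M$.
\end{theorem}

\begin{proof}
Assume (i), and let $(p_t)$ be the transition function of $M$. For dual mechanisms, taking $x=\{j\}$ shows that
\begin{equation}\label{eq:lin}
j\in g(y)\quad\Longleftrightarrow\quad q^{|f(\{j\})\cap y|}=q .
\end{equation}
In particular $g(\emptyset)=\emptyset$, so $0$ is absorbing. Sample sites $i_1,\dots,i_n$ uniformly without replacement, independently of $(f_t,g_t)$. Let $\xi_n^{N,t}$ consist of the non-empty sets among
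$$\{r\in[n]:i_r\in f_t(\{j\})\},\qquad j\in[N].$$
These arrays are exchangeable, and they are consistent under restriction. By \eqref{eq:lin}, $\|\xi^{N,t}_n\|$ has the law of $|Y^N_t|$ under $\P^n$. The number of blocks containing a given individual has the law of $|Y^N_t|$ under $\P^1$, which is tight in $N$. There are finitely many arrays on $[n]$ with a given number of blocks. So for each $t$ we may pass to a subsequence along which, for all $n$, the array $\xi^{N,t}_n$ converges in law to some $\xi^t_n$. The limits are again exchangeable and consistent, and $\|\xi^t_n\|$ has law $p_t(n,\cdot)$.

In a non-trivial array, either some individual does not have exactly one parent, or two individuals have the same single parent. In the latter case the restriction to this pair has $\|\cdot\|\ne2$. Hence
$$\P(\xi^t_n\text{ is non-trivial})\le n\big(1-p_t(1,1)\big)+\binom n2\big(1-p_t(2,2)\big)=O(t).$$
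Also, for $L\ge1$,
$$\limsup_{t\downarrow0}\frac1t\P(\#\xi^t_n>nL)\le\lim_{t\downarrow0}\frac nt\sum_{m>L}p_t(1,m)=n\sum_{m>L}R(1,m),$$
and this tends to $0$ as $L\to\infty$. So the measures $t^{-1}\P(\xi_n^t\in\cdot)$ on the non-trivial arrays are bounded and tight as $t\downarrow0$. Along some sequence $t\downarrow0$ they converge in total variation, for every $n$. The limits $\nu_n$ form a consistent family. Since the trivial array has $\|\cdot\|=n$, we have $\nu_n(\|\xi\|=m)=\lim t^{-1}p_t(n,m)=R(n,m)$ for $m\ne n$.

Now assume (ii). Let arrays $\xi$ on $[N]$ arrive with intensity $\nu_N$, and give each block $B$ a site $\psi(B)$ by the following independent choices. If some members of $B$ belong to no other block, counting multiplicities, choose $\psi(B)$ uniformly among these members. Otherwise choose $\psi(B)$ uniformly in $[N]$. Blocks of the first kind receive distinct sites. Define $f,g:E_N\to E_N$ by
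$$q^{f(x)_i}=q^{\sum_{B\ni i}x_{\psi(B)}},\qquad q^{g(y)_j}=q^{\sum_{B:\psi(B)=j}|B\cap y|}.$$
Both $q^{|f(x)\cap y|}$ and $q^{|x\cap g(y)|}$ equal $q^{\sum_Bx_{\psi(B)}|B\cap y|}$. Thus we have a graphical representation, and it is symmetric.

To find the rates $R_N$ of $|Y^N|$, take $y=[n]$ and put $\zeta=\xi|_{[n]}$. If the blocks meeting $[n]$ receive distinct sites, then $|g(y)|=\|\zeta\|$. If $\zeta$ is trivial, all these blocks are of the first kind, so $|g(y)|=n$. If $\zeta$ is non-trivial, two of them receive the same site with probability at most $(\#\zeta)^2/N$. By consistency and dominated convergence,
$$\sum_{m\ne n}|R_N(n,m)-R(n,m)|\le2\int\min\{1,(\#\zeta)^2/N\}\,\nu_n(d\zeta)\to0 .$$
Lemma \ref{lem:couple} gives $|Y^N|\Rightarrow M$, and Theorem \ref{thm:conv} gives the last claim.
\end{proof}

For diffusions the criterion becomes explicit.

\begin{corollary}\label{cor:diff}
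Let $Z$ be a Markov process on $[q,1]$ which is moment dual to a chain $M$ on $\N_0$, and whose generator acts on polynomials as $Ah=ah''+bh'$. Then $M$ satisfies (i) of Theorem \ref{thm:graph} if and only if $a(z)=\kappa(1-z)(z-q)$ for some $\kappa\ge0$.
\end{corollary}

\begin{proof}
Differentiating the duality at $t=0$ gives
\begin{equation}\label{eq:gen}
n(n-1)a(z)z^{n-2}+nb(z)z^{n-1}=\sum_{m\ne n}R(n,m)(z^m-z^n).
\end{equation}
The cases $n=1,2$ show that $b=\sum b_jz^j$ and $a=\sum a_jz^j$ are absolutely convergent power series with $a(1)=b(1)=0$, and that $b_j=R(1,j)$ for $j\ne1$. Comparing coefficients, with $b_{-1}=0$, we find
\begin{equation}\label{eq:coef}
R(n,n+j-2)=n(n-1)a_j+nb_{j-1}\qquad(n\ge2,\ j\ne2).
\end{equation}
The positive maximum principle gives $a\ge0$. Applied at the point $q$ to $(1-z)^L$, it gives $(L-1)a(q)\le(1-q)b(q)$ for all $L\ge2$. Hence $a(q)=0$.

Suppose (ii) holds. If $\|\xi\|>n$, then some individual has at least two parents. So $\sum_{m>n}R(n,m)$ is at most $n$ times the total mass of $\nu_1$. Dividing \eqref{eq:coef} by $n^2$ gives $a_j=0$ for $j\ge3$. Thus $a$ is a polynomial of degree at most two, non-negative on $[q,1]$, which vanishes at $q$ and $1$.

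Conversely, let $a=\kappa(1-z)(z-q)$. The state $0$ is absorbing, by the duality with $n=0$. Let $\nu_n$ give mass $2\kappa$ to each array obtained from the trivial one by merging two blocks. For $j\ne1$, let it give mass $b_j$ to each array obtained from the trivial one by replacing one block by $j$ copies of itself. This family is consistent, and by \eqref{eq:gen} it has the rates $R$.
\end{proof}

\subsection{Examples}

\subsubsection{Branching annihilating processes}
In the annihilating system of \cite[Section 2.2.1]{JK}, the chain $|Y^N|$ jumps from $n$ to $n+1$, $n-1$ and $n-2$ at the respective rates
$$\frac{b_N}Nn(N-n),\qquad\frac{b_N}Nn(n-1),\qquad\frac{r_N}Nn(n-1),$$
where $b_N\to\beta$ and $r_N/N\to\alpha$. Convergence of the forward system is suggested there but not proved. The limiting chain is dominated by a Yule process, so Lemma \ref{lem:couple} and Theorem \ref{thm:conv} apply. They show that $1-2|X^N|/N$ converges in the Skorokhod space to a Feller process, whose generator acts on polynomials as $\alpha(1-z^2)h''+\beta(z^2-z)h'$. The same argument applies to the model with balancing selection in \cite[Section 2.2.2]{JK}, where the drift is $\beta(z^3-z)$.

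\subsubsection{The Wright--Fisher diffusion with efficiency}
Let $0<\gamma<1$. Gonz\'alez Casanova, Mir\'o Pina and Pardo \cite[Lemma 1]{GMP} showed that the solution of
$$dZ_t=\sqrt{Z_t(1-Z_t)(1-\gamma Z_t)}\,dB_t$$
on $[0,1]$ is moment dual to the chain which jumps from $n$ to $n-1$ at rate $\binom n2$ and to $n+1$ at rate $\gamma\binom n2$. They remark that there seems to be no transparent correspondence between the events of the two processes. By Theorem \ref{thm:converse}, this duality is a limit of coalescing dualities. By Corollary \ref{cor:diff}, it is not a limit of graphical representations, however many sites the mechanisms involve.

\section{Other values of $q$ and Laplace dualities}\label{sec:other}

Theorems \ref{thm:bound} and \ref{thm:conv} hold for all $q\in[-1,1)$. For fixed $q\in(0,1)$ the construction of $\beta_N$ fails, and we do not know whether Theorem \ref{thm:converse} remains true. In this range, a process on $[q,1]$ which is moment dual to a chain and has generator $ah''+bh'$ must have $a=0$. Indeed, the first paragraph of the proof of Corollary \ref{cor:diff} still applies, and \eqref{eq:coef} gives $a_j\ge0$ for $j\ne2$. So $a(z)/z^2$ is convex and non-negative on $[q,1]$, and it vanishes at both ends.

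If $q_N\to1$ at rate $1/N$, the limits are Laplace dualities, and we do have a converse. Case (a) below is the converse of \cite[Proposition 1.6]{JK}. Case (b) applies to those Laplace dual pairs studied by Foucart and Vidmar \cite{FV} which have c\`adl\`ag paths in $[0,\infty)$.

\begin{proposition}
Let $\lambda>0$, and consider one of the following two cases:
$$\text{(a) }\ J=[0,1],\ q_N=e^{-\lambda/N},\ s_N=N;\qquad\text{(b) }\ J=[0,\infty),\ q_N=0,\ s_N=\sqrt{\lambda N}.$$
Let $U,V$ be Markov processes with c\`adl\`ag paths in $J$ such that $\E_u[e^{-\lambda U_tv}]=\E_v[e^{-\lambda uV_t}]$ for all $u,v\in J$ and $t\ge0$. Then there are symmetric $q_N$-dual systems on $E_N$ such that $|X^N|/s_N\Rightarrow U$ and $|Y^N|/s_N\Rightarrow V$ whenever the initial values converge in $J$.
\end{proposition}

\begin{proof}
Let $\bar J$ be the closure of $J$ in $[0,\infty]$, and let $(T_t)$ be the semigroup of $U$. The functions $h_v(u)=e^{-\lambda uv}$, $v\in J$, extend continuously to $\bar J$. By uniqueness of Laplace transforms they span a dense subspace of $C(\bar J)$. By duality, $T_th_v=\E_v[h_{V_t}]$. This function extends continuously to $\bar J$. For $v>0$ it converges uniformly to $h_v$ as $t\downarrow0$, because $V$ is right-continuous, and for $v=0$ it equals $1$. Hence $(T_t)$ extends to a Feller semigroup on $C(\bar J)$. The same holds for $V$.

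For $u\in J$, let $\alpha_N(u,\cdot)$ be the binomial law with parameters $N$ and $(1-e^{-\lambda u/s_N})/(1-q_N)\in[0,1]$. By \eqref{eq:bin}, $\sum_l\alpha_N(u,l)K_N(l,n)=e^{-\lambda un/s_N}$. Put
$$P(k,l)=\E_{k/s_N}[\alpha_N(U_\delta,l)],\qquad Q(n,m)=\E_{n/s_N}[\alpha_N(V_\delta,m)].$$
The duality and the symmetry of $K_N$ give \eqref{eq:PQ}. Lemma \ref{lem:lift} provides symmetric $q_N$-dual systems $X^{N,\delta},Y^{N,\delta}$.

If $u_N\to u\in\bar J$ and $l$ has law $\alpha_N(u_N,\cdot)$, then $l/s_N\to u$ in probability. For finite $u$ this follows from the mean and variance, and for $u=\infty$ from stochastic monotonicity. Consequently, for every $f\in C(\bar J)$,
$$\max_k\Big|\sum_lP(k,l)f(l/s_N)-T_\delta f(k/s_N)\Big|\to0 .$$
By induction the same holds for $P^j$ and $T_{j\delta}$. So, for fixed $\delta$, the semigroup of $|X^{N,\delta}|/s_N$ converges to $\E[T_{\tau_\delta(t)}f]$, uniformly in the starting point and locally uniformly in $t$. Here $\tau_\delta$ is the time change from the proof of Theorem \ref{thm:converse}. As $\delta\downarrow0$, strong continuity gives $\E[T_{\tau_\delta(t)}f]\to T_tf$ in the same sense. The same statements hold for $Y^{N,\delta}$ and $V$.

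Since $C(\bar J)$ is separable, a diagonal argument gives one sequence $\delta_N$ for which \eqref{eq:EK} holds for both processes. We obtain convergence in the Skorokhod space over $\bar J$. The limits have c\`adl\`ag paths in $J$, so the convergence also holds in the Skorokhod space over $J$.
\end{proof}

\end{document}
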